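\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\Sy{\mathrm{S}}
\newcommand\Al{\mathrm{A}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rk}{Remark}
\newtheorem*{rks}{Remarks}

\begin{document}

\title{The base size of the symmetric group acting on tabloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The groups $\Sy_n$ and $\Al_n$ act on the tabloids of any given shape, that is, on the ordered partitions of $\{1,\dots,n\}$ with prescribed part sizes. For two parts this is the action on subsets, whose base size was found by del Valle and Roney-Dougal and by Mecenero and Spiga. We extend the formula of del Valle and Roney-Dougal to every shape. The extended formula is exact for shapes with at most four parts, and in general the base size exceeds it by at most one. Both statements are best possible: the excess occurs for every number of parts from five onwards, and deciding whether it occurs is NP-hard.
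\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a permutation group on a finite set. A sequence of points is a \emph{base} for $G$ if only the identity fixes all of them, and the \emph{base size} $b(G)$ is the least length of a base. The standard algorithms for permutation groups run faster when given a short base \cite{ser}, and this has motivated much work on determining $b(G)$ for natural families of groups.

For the primitive actions of $\Sy_n$ and $\Al_n$ this work is complete. Burness, Guralnick and Saxl \cite{bgs} dealt with the non-standard actions, and Morris and Spiga \cite{ms} with the actions on uniform partitions. The remaining case was that of the groups $\Sy_{n,r}$ and $\Al_{n,r}$ induced on the $r$-subsets of $[n]:=\{1,\dots,n\}$. Following work of Halasi \cite{hal}, del Valle and Roney-Dougal \cite[Theorem 1.1]{dvrd} proved that for $n\ge 2r$ both $b(\Sy_{n,r})$ and $b(\Al_{n+1,r})$ equal the least $l$ for which some $k\le l+1$ satisfies
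\begin{equation}\label{old}
0\le m_r(l,k)\le\binom lk\qquad\text{and}\qquad \sum_{i=0}^{k-1}\binom li+m_r(l,k)\ge n,
\end{equation}
where $m_r(l,k):=\frac1k\big(lr-\sum_{i=1}^{k-1}i\binom li\big)$. In the language of separating systems, the problem for $\Sy_{n,r}$ goes back to Katona \cite{kat}, and a formula similar to \eqref{old} is due to Hosszu, Tapolcai and Wiener \cite{htw}; see also \cite{luz} for bounds. Mecenero and Spiga \cite{mesp} found a different formula, and del Valle \cite{dv} gave it a short proof in the form $b(\Sy_{n,r})=\min\{l:\langle\mathrm{sgn},\chi^l\rangle\ne0\}$, with $\chi$ the permutation character. His criterion also applies to the actions considered below, but it leaves one to decide whether an alternating sum over all partitions of $n$ vanishes.

The stabiliser of a subset is a maximal Young subgroup, and in this paper we allow an arbitrary Young subgroup. Throughout, $\mu=(\mu_1\ge\dots\ge\mu_s)$ is a partition of $r$ into $s\ge1$ positive parts, and $n\ge r+\mu_1$. Put $\mu_0:=n-r$ and $\lambda:=(\mu_0,\mu_1,\dots,\mu_s)$, so that $\lambda$ is an arbitrary partition with at least two parts. A \emph{tabloid of shape $\lambda$} is an ordered partition $(X_0,\dots,X_s)$ of $[n]$ with $|X_i|=\mu_i$ for all $i$. We write $\Sy_{n,\mu}$ and $\Al_{n,\mu}$ for the groups induced by $\Sy_n$ and $\Al_n$ on these tabloids.

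For a positive integer $l$, let $\Delta=\Delta_l$ be the set of vectors $t=(t_0,\dots,t_s)$ of non-negative integers with sum $l$, and let $M_t:=l!/(t_0!\cdots t_s!)$. Define
\[
N_\mu(l):=\min_{w_1,\dots,w_s\ge0}\left(l\sum_{i=1}^s\mu_iw_i+\sum_{t\in\Delta_l}M_t\max\Big\{0,\,1-\sum_{i=1}^st_iw_i\Big\}\right).
\]
All logarithms are to base $2$. We prove the following.

\begin{thm}\label{main}
Let $n\ge r+\mu_1$, and let $l$ be the least positive integer with $N_\mu(l)\ge n$. Then
\[
b(\Sy_{n,\mu})=b(\Al_{n+1,\mu})\in\{l,\,l+1\}.
\]
The common value is $l$ if either
\begin{itemize}
\item[(i)] $s\le3$, that is, $\lambda$ has at most four parts; or
\item[(ii)] $N_\mu(l)-n\ge\min\{s-1,\ 2\lceil\log s\rceil\log(2r+2)\}$.
\end{itemize}
\end{thm}

\begin{rks}
Suppose that $s=1$. The function being minimised is convex in $w_1$, and its value at $w_1=1/k$ is $\sum_{i<k}\binom li+m_r(l,k)$. Its slopes on the two sides of this point are $k\big(m_r(l,k)-\binom lk\big)$ and $k\,m_r(l,k)$, so the first condition in \eqref{old} says that $1/k$ is a minimiser. If no $k$ satisfies that condition then $N_\mu(l)=2^l<2r$. Thus the case $s=1$ of Theorem~\ref{main} is the theorem of del Valle and Roney-Dougal.

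The groups $\Al_{n,\mu}$ with $\mu_0=\mu_1$ do not appear in the statement; Proposition~\ref{alt} covers them too.
\end{rks}

One would like the base size to equal $l$ for every shape. Our second theorem shows that this is false, that the bound on $s$ in (i) is optimal, and that no efficiently computable formula can be exact for all shapes unless $\mathrm P=\mathrm{NP}$.

\begin{thm}\label{sharp}
\leavevmode
\begin{itemize}
\item[(i)] For each $s\ge4$ there are infinitely many pairs $(n,\mu)$ for which the base size in Theorem~\ref{main} is $l+1$. For example, if $\lambda=(2393,1244,757,587,130)$ then $l=7$ and $b(\Sy_{n,\mu})=8$.
\item[(ii)] For each fixed integer $l\ge3$, it is NP-complete to decide from $n$ and $\mu$, given in unary, whether $b(\Sy_{n,\mu})\le l$.
\end{itemize}
\end{thm}

By contrast, the integer $l$ of Theorem~\ref{main} can be computed in time polynomial in $n$, as we explain after Lemma~\ref{lp}. When $\mu_0$ is large it takes a simple form: Corollary~\ref{halcor} extends Halasi's formula $\lceil(2n-2)/(r+1)\rceil$ to any number of parts.

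In Section~\ref{codes} we reformulate the problem in terms of codes and prove the rounding result needed for four parts. Section~\ref{size} contains the proof of Theorem~\ref{main}, followed by an example and Corollary~\ref{halcor}. Theorem~\ref{sharp} is proved in Section~\ref{limits}.

\section{Bases and codes}\label{codes}

In this section we replace bases by sets of words, and then relax these to the solutions of a linear programme. Let $e_0,\dots,e_s$ be the standard basis of $\R^{s+1}$.

A \emph{word} of length $l$ is an element of $\{0,\dots,s\}^l$. Its \emph{type} is the vector $t\in\Delta$ which counts the occurrences of each letter, so there are $M_t$ words of type $t$. A \emph{code} $W$ is a set of words of the same length. Its \emph{content} $c(W)=(c_0,\dots,c_s)$ is the sum of the types of its words. The \emph{content of column $j$} is the vector $c^j$, where $c^j_a$ is the number of words of $W$ with the letter $a$ in position $j$.

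A sequence of $l$ tabloids assigns to each point of $[n]$ the word whose $j$th letter is the index of the part containing that point in the $j$th tabloid. A permutation fixes all of the tabloids precisely when it preserves this assignment. So the sequence is a base for $\Sy_{n,\mu}$ if and only if the $n$ words are distinct, and is a base for $\Al_{n,\mu}$ if and only if at least $n-1$ distinct words occur. In particular, $b(\Sy_{n,\mu})\le l$ if and only if there is a code of length $l$ in which every column has content $\lambda$.

We need two ways of modifying a code. The second uses a standard path-switching argument.

\begin{lemma}\label{transfer}
If $c^j_a>c^j_b$, then in some word of $W$ we may change an $a$ in position $j$ to $b$ without creating a repeated word.
\end{lemma}

\begin{proof}
This change sends the $c^j_a$ words with $a$ in position $j$ to distinct words with $b$ in position $j$. At most $c^j_b$ of these lie in $W$.
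\end{proof}

\begin{lemma}\label{balance}
If some code of length $l$ has content $l\lambda$, then there is a code of length $l$ in which every column has content $\lambda$.
\end{lemma}

\begin{proof}
Choose $W$ of content $l\lambda$ with $\sum_{j,a}(c^j_a)^2$ minimal. If the conclusion fails for $W$, then $c^i_a\ge c^j_a+2$ for some letter $a$ and positions $i,j$. Write $u^*$ for the word obtained from $u$ by interchanging positions $i$ and $j$. Form a directed multigraph on the letters with one arc $u_i\to u_j$ for each $u\in W$ such that $u^*\notin W$. The remaining words together contribute equally to columns $i$ and $j$, so the out-degree of any letter $b$ minus its in-degree is $c^i_b-c^j_b$.

No arc leaves the set of letters reachable from $a$, so this set contains a letter $b$ with $c^i_b<c^j_b$. Take a directed path from $a$ to $b$, and replace $u$ by $u^*$ for each arc of the path. The result is a code of the same content. In the column contents, $c^i_a$ and $c^j_b$ fall by one, $c^j_a$ and $c^i_b$ rise by one, and nothing else changes. This decreases the sum of squares, a contradiction.
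\end{proof}

We can now characterise the base size exactly, for every shape. For $s=1$ this reduction is due to Katona \cite{kat}; see also \cite{hal,dvrd}.

\begin{prop}\label{exact}
The following are equivalent.
\begin{itemize}
\item[(a)] $b(\Sy_{n,\mu})\le l$.
\item[(b)] There are integers $x_t$ with $0\le x_t\le M_t$ and $\sum_{t\in\Delta_l}x_tt=l\lambda$; that is, some code of length $l$ has content $l\lambda$.
\item[(c)] There is a code of length $l$ with at least $n$ words whose content satisfies
\begin{equation}\label{tail}
c_h+\dots+c_s\le l(\mu_h+\dots+\mu_s)\qquad(1\le h\le s).
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Lemma~\ref{balance} gives the equivalence of (a) and (b), and clearly (b) implies (c). Assume (c), and delete words until exactly $n$ remain. Suppose that $c\ne l\lambda$, and let $j$ be largest with $c_j\ne l\mu_j$. Since $c$ and $l\lambda$ have the same sum, $j\ge1$, and $c_j<l\mu_j$ by \eqref{tail}. There is then a largest $i<j$ with $c_i>l\mu_i$, and \eqref{tail} is strict for $i<h\le j$. As $c_i>l\mu_i\ge l\mu_j>c_j$, some column contains the letter $i$ more often than the letter $j$. Use Lemma~\ref{transfer} to change one $i$ to $j$. This preserves \eqref{tail} and decreases $\sum_a|c_a-l\mu_a|$, so by repeating the step we reach (b).
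\end{proof}

A \emph{fractional code} of length $l$ is a real vector $x=(x_t)_{t\in\Delta}$ with $0\le x_t\le M_t$. Its \emph{size} is $\sum_tx_t$, its \emph{content} is $\sum_tx_tt$, and we put $F(x):=\{t:x_t\notin\Z\}$. When $F(x)$ is empty we regard $x$ as a code, by choosing $x_t$ words of each type $t$. A code or fractional code is \emph{admissible} if its content satisfies $c_i\le l\mu_i$ for $1\le i\le s$. Admissible codes satisfy \eqref{tail}.

\begin{lemma}\label{lp}
The largest size of an admissible fractional code of length $l$ is $N_\mu(l)$. Moreover, $N_\mu(l)\ge n$ if and only if some fractional code of length $l$ has content $l\lambda$.
\end{lemma}

\begin{proof}
By linear programming duality, the largest size is the minimum of $l\sum_{i\ge1}\mu_iw_i+\sum_tM_ty_t$ over non-negative $w_i$ and $y_t$ with $y_t+\sum_{i\ge1}t_iw_i\ge1$ for all $t$. This minimum is $N_\mu(l)$.

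A fractional code of content $l\lambda$ is admissible and has size $n$. Conversely, if $N_\mu(l)\ge n$ then by scaling there are admissible fractional codes of size $n$. Choose one, $x$, with $c_0$ minimal. Suppose that $c_i<l\mu_i$ for some $i\ge1$, so that $c_0>l\mu_0\ge l\mu_i>c_i$. Let $x'$ be obtained from $x$ by interchanging the letters $0$ and $i$. For small $\varepsilon>0$, the fractional code $(1-\varepsilon)x+\varepsilon x'$ is admissible and has smaller $c_0$, a contradiction. Hence $x$ has content $l\lambda$.
\end{proof}

\begin{rk}
The fractional codes of size $n$ form a polytope with integer vertices. So $N_\mu(l)\ge n$ if and only if $l\lambda$ lies in the convex hull of the contents of the codes with $n$ words. Minimising a linear function over this hull amounts to finding the $n$ lightest words for given letter weights. This can be done by adding one position at a time and retaining only the $n$ lightest prefixes. By the polynomial-time equivalence of optimisation and separation \cite[Theorem 6.4.9]{gls}, the condition $N_\mu(l)\ge n$ can be tested in time polynomial in $n$ and $l$. Only values $l\le n$ need be tested, since the words with at most one non-zero letter give $N_\mu(l)\ge l+1$.
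\end{rk}

The rest of this section shows that when $s\le3$ a fractional code can be rounded with no loss at all. The corresponding question for sums of distinct lattice points of a polytope was studied by Lemmens \cite{lem}, who obtained a positive answer in dimension two and a negative one in higher dimensions. In our setting the multiplicities $M_t$ and the shape of $\Delta$ gain one more dimension.

For $y\in\R^{s+1}$ let $\deg y:=(y_0+\dots+y_s)/l$, and let $\Lambda$ be the lattice of integer vectors of integer degree. Thus $\Delta$ is the set of non-negative vectors of degree one in $\Lambda$. For a linearly independent set $T\subseteq\Delta$, let $\iota(T)$ be the index of $\Z T$ in $\Lambda\cap\R T$. Write each $y\in\R T$ as $\sum_{t\in T}\beta_t(y)t$, and note that $\sum_t\beta_t(y)=\deg y$. We use three elementary facts.
\begin{itemize}
\item[(F1)] If $T'\subseteq T$ then $\iota(T')\le\iota(T)$, because $\Z T\cap\R T'=\Z T'$.
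\item[(F2)] If $p\in\Delta\cap\R T$ and $\beta_t(p)\ne0$, then replacing $t$ by $p$ gives an independent set of index $|\beta_t(p)|\,\iota(T)$.
\item[(F3)] If $|T|\le3$ and $\conv T$ contains no integer point outside $T$, then $\iota(T)=1$. This is the well-known fact that empty lattice segments and triangles are unimodular.
\end{itemize}
We shall decrease the index by exchanging one vector at a time, in the spirit of Barvinok's decomposition of cones \cite{bar}. The difficulty is that the new vector must lie in $\Delta$ and have large enough multiplicity.

\begin{lemma}\label{key}
Let $s\le3$, and let $T\subseteq\Delta$ be linearly independent with $\iota(T)>1$. Then there exists $p\in(\Delta\cap\R T)\setminus T$ such that
\[
1/M_p\le\max_{t\in T}|\beta_t(p)|<1.
\]
\end{lemma}

\begin{proof}
Suppose first that $\conv T$ contains an integer point $p\notin T$. Then $p\in\Delta$ and $0\le\beta_t(p)<1$ for all $t$. If exactly $j$ of these coefficients are positive, then the largest is at least $1/j$. The corresponding $j$ members of $T$ are independent and their supports lie in the support of $p$. So $p$ has at least $j$ non-zero entries, and $M_p\ge j$, as required.

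From now on assume that there is no such point. By (F3), $s=3$ and $T=\{a_1,a_2,a_3,a_4\}$ is a basis of $\R^4$ whose proper subsets all have index one. Put $V:=\iota(T)\ge2$ and $\beta_k:=\beta_{a_k}$. If $y\in\Lambda$ and $\beta_k(y)\in\Z$, then $y-\beta_k(y)a_k$ lies in $\Lambda\cap\R(T\setminus\{a_k\})$, and so $y\in\Z T$. Hence each $\beta_k$ embeds $\Lambda/\Z T$ in $\R/\Z$. It follows that
\begin{equation}\label{allnone}
\beta_k(\Lambda)=\tfrac1V\Z,\qquad\text{and}\qquad\beta_k(y)\notin\Z\ \text{ for all }y\in\Lambda\setminus\Z T.
\end{equation}

Let $h$ be the largest of the integers $V|\beta_k(e_i-e_j)|$, over all $i,j,k$. We claim that $h\ge2$. If not, then each row of the matrix $B:=\big(V\beta_k(e_i-e_0)\big)_{1\le k,i\le3}$ has all its entries in $\{0,1\}$ or all in $\{0,-1\}$, and so $|\det B|\le3$. On the other hand, the vectors $e_i-e_0$ form a basis of the degree zero sublattice of $\Lambda$, in which the vectors $a_k-a_4$ generate a subgroup of index $V$. Since $e_i-e_0=\sum_{k\le3}\beta_k(e_i-e_0)(a_k-a_4)$, we get $|\det B|=V^3/V\ge4$. This proves the claim.

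After relabelling $T$, there is a vector $\rho=e_i-e_j$ with $\beta_4(\rho)=h/V$. By \eqref{allnone} there exists $y\in\Lambda$ with $\beta_4(y)=1/V$, and by adding a multiple of $a_1$ we may take $\deg y=1$. Then
\[
y-\rho/h=\alpha_1a_1+\alpha_2a_2+\alpha_3a_3,\qquad\alpha_1+\alpha_2+\alpha_3=1.
\]
By adding multiples of $a_1-a_3$ and $a_2-a_3$ to $y$, we may assume that $0\le\alpha_1,\alpha_2<1$. Set $p:=y$ if $\alpha_3\ge0$, and $p:=a_1+a_2-y$ otherwise. In both cases $p\in\Lambda$ has degree one, $\beta_4(p)=\pm1/V$, and
\[
p=z\pm\rho/h\qquad\text{for some }z\in\conv\{a_1,a_2,a_3\}.
\]
The entries of $p$ are integers and are at least $-1/2$, so $p\in\Delta$. Also $p\notin\Z T$.

As $h\ge2$, the point $z$ is not an integer point, so $0\le\beta_k(z)<1$ for all $k$. By the choice of $h$ we have $|\beta_k(\rho/h)|\le1/V$, and therefore $-1/V\le\beta_k(p)<1+1/V$. By \eqref{allnone}, $\beta_k(p)$ is a multiple of $1/V$ and is not an integer. Hence $|\beta_k(p)|<1$ for all $k$.

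It remains to show that $M_p\ge2$ and that some $\beta_k(p)$ is at least $1/2$. If $M_p=1$ then $p=le_m$ for some $m$. The $m$th entry of $z$ then exceeds $l-1$, so one of $a_1,a_2,a_3$ equals $le_m=p$, a contradiction. Finally, suppose that $\beta_k(p)<1/2$ for all $k$. These four numbers sum to one, so at least three are positive. Since $p\notin\conv T$, the fourth, say $\beta_m(p)$, is negative. Now $\sum_{k\ne m}a_k-2p$ has degree one and all four of its coefficients are positive. It is therefore an integer point in the interior of $\conv T$, contrary to assumption.
\end{proof}

\begin{prop}\label{round}
Let $s\le3$. If the content $c$ of a fractional code lies in $\Lambda$, then $c$ is the content of a code of the same length.
\end{prop}

\begin{proof}
The fractional codes of content $c$ form a polytope, and $F(x)$ is linearly independent for each vertex $x$ of it. Among all points $x$ of the polytope for which $T:=F(x)$ is independent, choose one with $\iota(T)$ minimal. We show that $T$ is empty.

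If not, then $\sum_{t\in T}x_tt$ lies in $\Lambda\setminus\Z T$, so $\iota(T)>1$. Let $p$ be as in Lemma~\ref{key}. For $\theta\in I:=[-x_p,M_p-x_p]$, define $x(\theta)$ by adding $\theta$ to $x_p$ and subtracting $\theta\beta_t(p)$ from $x_t$ for each $t\in T$. This does not change the content. The interval $I$ has length $M_p$, and $|\beta_t(p)|\ge1/M_p$ for some $t$. Hence there exist $\theta\in I$ and $t\in T$ such that $x(\theta)_t$ is an integer. Choose such a pair with $|\theta|$ minimal.

Every coordinate indexed by $T$ stays between its original floor and ceiling, so $x(\theta)$ is a fractional code. Moreover $\beta_t(p)\ne0$ and $F(x(\theta))\subseteq(T\setminus\{t\})\cup\{p\}$. By (F1) and (F2), the set $F(x(\theta))$ is independent and has index at most $|\beta_t(p)|\,\iota(T)<\iota(T)$. This contradicts the choice of $x$.
\end{proof}

\section{Base size of $\Sy_{n,\mu}$ and $\Al_{n,\mu}$}\label{size}

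We now prove Theorem~\ref{main}, beginning with the symmetric groups. The logarithmic bound in (ii) is obtained by grouping and iterated rounding, a method which Karmarkar and Karp \cite{kk} introduced for bin packing. We use repeatedly that if a polytope is cut out of a box by $m$ linear constraints, then at each vertex all but at most $m$ coordinates lie at an end of their range.

\begin{proof}[Proof of Theorem~\ref{main} for $\Sy_n$]
Write $b:=b(\Sy_{n,\mu})$ and $N:=N_\mu(l)$. By Proposition~\ref{exact} and Lemma~\ref{lp} we have $N_\mu(b)\ge n$, so $b\ge l$. If $s\le3$, then Lemma~\ref{lp} and Proposition~\ref{round} give a code of length $l$ and content $l\lambda$, so $b=l$. This proves (i).

Now let $s$ be arbitrary. Among the admissible fractional codes of size $N$, choose $x$ to minimise $\sum_tx_t(l-t_0)$. We may take $x$ to be a vertex of the polytope of admissible fractional codes, so that $|F(x)|\le s$. Rounding every coordinate down gives an admissible code $W$ with more than $N-s$ words. If $N-n\ge s-1$ then $|W|\ge n$, and $b=l$ by Proposition~\ref{exact}. In any case, append a $0$ to each word of $W$ and adjoin the $s$ words $0\cdots0i$ with $1\le i\le s$. The result is an admissible code of length $l+1$ with more than $N$ words. Hence $b\le l+1$.

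It remains to prove that $b=l$ when $s\ge2$ and $N-n\ge2K\lceil\log s\rceil$, where $K:=\lfloor\log(2r+2)\rfloor$.

We first show that if $x_t>0$ then the number $k:=l-t_0$ of non-zero letters in $t$ is at most $K$. We may assume that $k\ge1$. Let $L$ consist of all words whose type $t'$ satisfies $x_{t'}=M_{t'}$. Then $L$ is admissible and is invariant under permuting positions, so at most $r$ of its words begin with a non-zero letter. Take a word of type $t$ which begins with a non-zero letter. Replacing a non-empty set of its other non-zero letters by $0$ gives a word of $L$, since otherwise we could move a little of $x_t$ to the type of the new word, contradicting the choice of $x$. Thus $2^{k-1}-1\le r$, and $k\le K$.

Next we describe a rounding step, which applies while $f:=|F(x)|\ge3$. Make a list with one entry for each occurrence of a non-zero letter in each type $t\in F(x)$, arranged in non-increasing order of letter. There are at most $Kf$ entries. Cut the list into consecutive blocks of $2K$ entries, leaving a remainder of fewer than $2K$. Consider the vectors $x'$ with $\lfloor x_t\rfloor\le x'_t\le\lceil x_t\rceil$ for all $t$ which have the same size as $x$, and for which the sum of $x'_t-x_t$ over the entries of each block is zero. They form a non-empty polytope, and we replace $x$ by one of its vertices $x'$. There are at most $f/2$ blocks, so $|F(x')|\le f/2+1$. The change in $c_h+\dots+c_s$ is the sum of $x'_t-x_t$ over an initial segment of the list. Complete blocks contribute nothing, so this change is at most $2K-1$.

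Each step at least halves $f-2$, and $F(x)$ only shrinks. So after at most $\lceil\log s\rceil$ steps we have $f\le2$. Rounding down now gives a code with more than $N-2$ words which violates each inequality in \eqref{tail} by at most $E:=(2K-1)\lceil\log s\rceil$. Delete $E$ words, each time choosing one which contains the largest letter still present. Each deletion decreases all of the non-zero sums $c_h+\dots+c_s$, so the remaining code satisfies \eqref{tail}. It has more than $N-2-E\ge n-1$ words, and so $b=l$ by Proposition~\ref{exact}.
\end{proof}

The alternating groups reduce to the symmetric groups by deleting a point, as they do for subsets in \cite{dvrd}.

\begin{prop}\label{alt}
Let $n\ge3$. Then $b(\Al_{n,\mu})$ equals the base size of $\Sy_{n-1}$ acting on the tabloids of shape $\lambda-e_0$.
\end{prop}

\begin{proof}
Given a base for $\Sy_{n-1}$, add the point $n$ to the part $X_0$ of each tabloid. At least $n-1$ distinct words occur, so we obtain a base for $\Al_{n,\mu}$.

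Conversely, take a base for $\Al_{n,\mu}$ and select $n-1$ distinct words from the $n$ that it assigns. In the resulting code each column has content $\lambda-e_i$ for some $i$. If $i\ne0$, then the column contains $\mu_0$ zeros and $\mu_i-1<\mu_0$ copies of $i$, so by Lemma~\ref{transfer} we can change its content to $\lambda-e_0$. Doing this in every column produces a base of the same length for $\Sy_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $\Al_n$]
Apply Proposition~\ref{alt} with $n+1$ in place of $n$. This gives $b(\Al_{n+1,\mu})=b(\Sy_{n,\mu})$.
\end{proof}

\begin{ex}
Let $\mu=(7,2)$, so that $n\ge16$. The weights $(w_1,w_2)=(0,1)$ show that $N_\mu(3)\le14$, and the weights $(1/3,2/3)$ show that $N_\mu(4)\le65/3$. There is an admissible code of length four with $21$ words: take $0000$, all rearrangements of $1000$, $2000$ and $1100$, four rearrangements of $1200$, and two of $1110$. Therefore $b(\Sy_{n,\mu})=4$ precisely when $16\le n\le21$. The proofs of Proposition~\ref{exact} and Lemma~\ref{balance} turn this code into a minimum base for each such $n$.
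\end{ex}

For $s=1$ the next result is Halasi's formula, which is proved in \cite{hal} for $n\ge r^2$ and in \cite{dvrd} for $n\ge(r^2+r)/2$.

\begin{cor}\label{halcor}
Let $n\ge r+\mu_1$. Then
\[
b(\Sy_{n,\mu})\ge\left\lceil\frac{2n-2}{r+s}\right\rceil,
\]
with equality whenever the right-hand side is at least $\mu_1$.
\end{cor}

\begin{proof}
Taking every $w_i=1/2$ gives $N_\mu(l)\le1+l(r+s)/2$ for all $l$, and the inequality follows. Now let $l:=\lceil(2n-2)/(r+s)\rceil$ and suppose that $l\ge\mu_1$. Take the $1+ls$ words with at most one non-zero letter. For each $i\ge1$, add $\lfloor l(\mu_i-1)/2\rfloor\le\binom l2$ words whose non-zero letters are $i,i$. The letters $i$ with $l(\mu_i-1)$ odd have one copy to spare. Pair these letters up as far as possible, and add one word for each pair. We obtain an admissible code with $\lfloor1+l(r+s)/2\rfloor\ge n$ words, so Proposition~\ref{exact} applies.
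\end{proof}

\section{Shapes with five or more parts}\label{limits}

Both parts of Theorem~\ref{sharp} are proved by placing $l\lambda$ on a face of the polytope of contents. Liu \cite{liu} used this device to show that the degree sequences of hypergraphs are not described by linear inequalities and a lattice, and Deza, Levin, Meesum and Onn \cite{dlmo} used it to show that they are hard to recognise. Our constructions must in addition make every entry of the content divisible by $l$.

In this section we do not require the entries of $\lambda$ to be in order, since relabelling the letters does not affect condition (b) of Proposition~\ref{exact}. Given $w\in\R^{s+1}$, the \emph{weight} of a word of type $t$ is $w\cdot t$.

\begin{lemma}\label{face}
Let $w\in\R^{s+1}$ and $v\in\Z_{\ge0}^{s+1}$ satisfy $w\cdot v=0$. Let $L$ be the set of words of length $l$ and negative weight, and put $\lambda:=c(L)/l+v$. Then $\lambda$ is an integer vector. If its entries are positive, then the symmetric group acting on the tabloids of shape $\lambda$ has a base of length $l$ if and only if some code of words of length $l$ and weight zero has content $lv$.
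\end{lemma}

\begin{proof}
All columns of $L$ have the same content, so $c(L)/l$ is an integer vector. A code of content $l\lambda$ has total weight $w\cdot c(L)$, which is the least total weight of any code. It therefore consists of $L$ together with some words of weight zero, and these have content $lv$. Conversely, adjoining such words to $L$ gives content $l\lambda$. Now apply Proposition~\ref{exact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
Let $s\ge4$, and let $l\ge7$ be odd. Give the letters $0,1,2,3,4$ the values $0,7,11,13,23$, and give any further letters the value $46$. Let $w_i$ be the value of $i$ minus $46/l$, so that a word has weight zero exactly when its values sum to $46$. Set
\[
v:=\big(2l-8+(s-4)(l-1),\,3,\,2,\,2,\,1,\,1,\dots,1\big).
\]

The words whose non-zero letters are $111112$, $2223$, $1333$ and $44$ form four types of weight zero, each containing at least $l$ words. Take each of these types with multiplicity $l/2$, and for each $i\ge5$ take all $l$ words whose only non-zero letter is a single $i$. This fractional code has content $lv$. In particular $w\cdot v=0$, so we may define $L$ and $\lambda$ as in Lemma~\ref{face}. Adding $L$ gives a fractional code of content $l\lambda$. Hence $N_\mu(l)\ge n$ by Lemma~\ref{lp}, where $n$ is the sum of the entries of $\lambda$ and $\mu$ is obtained by removing a largest entry.

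However, $23$ is not a sum of terms from $\{7,11,13\}$. So each word of weight zero contains the letter $4$ either twice or not at all. Since $lv_4=l$ is odd, Lemma~\ref{face} shows that $b(\Sy_{n,\mu})>l$. By Theorem~\ref{main}, $l$ is the least integer with $N_\mu(l)\ge n$, and $b(\Sy_{n,\mu})=l+1$. Different values of $l$ give different pairs $(n,\mu)$.

For $s=4$ and $l=7$, a direct count gives $|L|=5097$ and $c(L)/7=(2387,1241,755,585,129)$. Adding $v=(6,3,2,2,1)$ yields the stated example.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(ii)]
A base serves as a certificate, so the problem is in NP. For hardness we start from numerical three-dimensional matching, which is NP-complete \cite[Problem SP16]{gj}. Here we are given three lists of positive integers of equal length and an integer $B$, and must decide whether the entries can be split into triples, each having sum $B$ and one entry from each list.

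Replace entries $x,y,z$ of the respective lists by the vectors $(1,0,x)$, $(0,1,y)$ and $(-1,-1,z-B)$. Then add fewer than $l$ triples $e,e',-e-e'$, each using two new coordinates, so that the number $m$ of vectors is divisible by $3l$. We obtain non-zero integer vectors $a_1,\dots,a_m$, any two of which are equal or linearly independent. The question is now whether they can be split into triples with sum zero. We may assume that $\sum_ia_i=0$.

Let $R:=\{-1,l\}\cup\{\pm2,\dots,\pm(l-1)\}$, whose elements sum to $l-1$. Let $g_1,\dots,g_m$ be unit vectors in further new coordinates. Our alphabet consists of $0$ and the following letters, for $1\le i\le m$ and $k\in R$, each of which has a vector as its value:
\[
\begin{array}{c|cccc}
\text{letter}&Z&A_i&G_{i,k}&H_{i,k}\\\hline
\text{value}&\mathbf0&la_i&kg_i&-k(a_i+g_i).
\end{array}
\]
Give the letter $0$ the value $\mathbf0$. Now extend each value by a final coordinate, equal to $-3$ for the letter $0$ and to $l-3$ for every other letter. Reading coordinates as digits in a large base gives an integer linear functional which vanishes on no non-zero sum of $l$ extended values. We choose its sign so that the word $0\cdots0$ is sent to a negative number, and use it to define $w$. A word of length $l$ then has weight zero if and only if exactly three of its letters differ from $0$ and the (unextended) values of these sum to zero. We call these three letters its \emph{triple}.

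Let $v$ have entry $1$ at each $A_i$, $G_{i,k}$ and $H_{i,k}$, and entry $2m(l-1)(l-2)/l$ at $Z$. Let $v_0$ be $(l-3)/3$ times the sum of the other entries. These are integers because $3l$ divides $m$. The values weighted by $v$ sum to $\sum_i(la_i-(l-1)a_i)=0$, and the final coordinates also cancel, so $w\cdot v=0$. Define $\lambda$ as in Lemma~\ref{face}; its entries are positive. As $l$ is fixed there are only polynomially many words, so $\lambda$ can be written down in unary in polynomial time. It remains to show that the $a_i$ can be split into triples with sum zero if and only if some code of words of weight zero has content $lv$.

Suppose first that such a splitting exists. Take the corresponding triples of letters $A_i$ once each. In addition, for each $i$ take
\begin{itemize}
\item $l-1$ copies of $\{A_i,G_{i,l},H_{i,l}\}$;
\item one copy of $\{G_{i,k+1},G_{i,-k},G_{i,-1}\}$ for each $1\le k\le l-1$, and likewise for $H$;
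\item $l-1$ copies of $\{G_{i,k},G_{i,-k},Z\}$ for each $2\le k\le l-1$, and likewise for $H$.
\end{itemize}
Pad each of these multisets with $l-3$ zeros. Each has weight zero, and together they have content $lv$. Each of the resulting types involves at least two different letters, and so contains at least $l$ words. Hence we can realise them all by distinct words.

Conversely, suppose that such a code exists. Call $G_{i,k}$ and $H_{i,k}$ the \emph{$i$-letters}, and consider a triple which contains one of them. Its $g_i$-coordinate vanishes, so it contains at least two $i$-letters, and hence no $j$-letter with $j\ne i$. For the same reason, the sum $\kappa$ of the indices $k$ of its $G$-letters equals the corresponding sum for its $H$-letters. So its $i$-letters have total value $-\kappa a_i$. If the triple contains no letter $A_j$, then $\kappa=0$. If it contains $A_j$, then $la_j=\kappa a_i$, which forces $a_j=a_i$ and $\kappa=l$.

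Each $G_{i,k}$ occurs $l$ times in the code, so the sum of $\kappa$ over these triples is $l(l-1)$. They therefore use exactly $l-1$ occurrences of $A$-letters, all of value $la_i$. Removing these occurrences for every $i$ leaves $m$ occurrences of $A$-letters, with values $la_1,\dots,la_m$. They lie in triples made up of $A$-letters and $Z$. No $a_i$ is zero and no two of them sum to zero, so each such triple consists of three $A$-letters. These triples give the required splitting.
\end{proof}

\begin{rk}
Since the integer $l$ of Theorem~\ref{main} is computable in polynomial time, it is NP-hard to decide which of the two values in that theorem is the base size. We have not determined how far the bound in Theorem~\ref{main}(ii) can be lowered. Theorem~\ref{sharp}(i) shows that it cannot be replaced by zero, but we do not know whether an absolute constant suffices.
\end{rk}

\begin{thebibliography}{99}

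\bibitem{bar}
A.I. Barvinok, \emph{A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed}, Math. Oper. Res. \textbf{19} (1994), 769--779.

\bibitem{bgs}
T.C. Burness, R.M. Guralnick, J. Saxl, \emph{On base sizes for symmetric groups}, Bull. Lond. Math. Soc. \textbf{43} (2011), 386--391.

\bibitem{dv}
C. del Valle, \emph{A character theoretic formula for base size}, arXiv:2409.15153.

\bibitem{dvrd}
C. del Valle, C.M. Roney-Dougal, \emph{The base size of the symmetric group acting on subsets}, Algebr. Comb. \textbf{7} (2024), 959--967; arXiv:2308.04360.

\bibitem{dlmo}
A. Deza, A. Levin, S.M. Meesum, S. Onn, \emph{Optimization over degree sequences}, SIAM J. Discrete Math. \textbf{32} (2018), 2067--2079.

\bibitem{gj}
M.R. Garey, D.S. Johnson, \emph{Computers and intractability}, W.H. Freeman (1979).

\bibitem{gls}
M. Gr\"otschel, L. Lov\'asz, A. Schrijver, \emph{Geometric algorithms and combinatorial optimization}, Springer (1988).

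\bibitem{hal}
Z. Halasi, \emph{On the base size for the symmetric group acting on subsets}, Studia Sci. Math. Hungar. \textbf{49} (2012), 492--500.

\bibitem{htw}
\'E. Hosszu, J. Tapolcai, G. Wiener, \emph{On a problem of R\'enyi and Katona}, Proc. 8th Japanese-Hungarian Symposium on Discrete Mathematics and Its Applications (2013).

\bibitem{kk}
N. Karmarkar, R.M. Karp, \emph{An efficient approximation scheme for the one-dimensional bin-packing problem}, Proc. 23rd IEEE Symposium on Foundations of Computer Science (1982), 312--320.

\bibitem{kat}
G. Katona, \emph{On separating systems of a finite set}, J. Combin. Theory \textbf{1} (1966), 174--194.

\bibitem{lem}
A. Lemmens, \emph{Convexity of distinct sum sets}, arXiv:1812.09527.

\bibitem{liu}
R.I. Liu, \emph{Nonconvexity of the set of hypergraph degree sequences}, arXiv:1201.5989.

\bibitem{luz}
V.N. Luzgin, \emph{Separating systems of partitions of a finite set}, Combinatorial Analysis \textbf{5} (1980), 39--45.

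\bibitem{mesp}
G. Mecenero, P. Spiga, \emph{A formula for the base size of the symmetric group in its action on subsets}, arXiv:2308.02337.

\bibitem{ms}
J. Morris, P. Spiga, \emph{On the base size of the symmetric and the alternating group acting on partitions}, J. Algebra \textbf{587} (2021), 569--593.

\bibitem{ser}
\'A. Seress, \emph{Permutation group algorithms}, Cambridge Tracts in Mathematics \textbf{152}, Cambridge University Press (2003).

\end{thebibliography}
\end{document}
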